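\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage, amsfonts, amsmath, amssymb}

\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GH}{\mathbb{H}}
\newcommand{\ft}{\mathfrak{t}}

\title{Affine Hecke algebras which are not affine cellular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{} A cellular algebra has a family of cell modules, and bilinear forms on these modules pick out its irreducible representations, \cite{GL}. Geck proved that the one parameter Hecke algebra of every finite Weyl group is cellular once the bad primes are inverted, \cite{Ge}. Koenig and Xi extended the definition to algebras of infinite rank, by asking that each cell module be free over a commutative ring of its own. They proved that the extended affine Hecke algebra of type $A$ is {\it affine cellular} in this sense, \cite{KX}. This left open whether the affine analogue of Geck's theorem holds in the other types.

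\subsection{} \label{main} We prove that it does not. Let $R$ be an irreducible reduced root system with Weyl group $W$, root lattice $Q$ and weight lattice $P$, and let $Q\subseteq X\subseteq P$ be a lattice. The affine Hecke algebra $\HH$ is a deformation of the group algebra of $X\rtimes W$. We count $A_1=B_1$ and $C_2=B_2$ as being of type $B$.

\begin{theorem}
Take $\HH$ either over $\Z[v^{\pm 1}]$ with any weight function, or over $\C$ with any positive real parameters. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $R$ has type $D_n$ with $n\geq 4$, or type $E_6$, $E_7$ or $E_8$;
\item[(b)] $R$ has type $B_n$ with $n\geq 4$, and $X=P$;
\item[(c)] $R$ does not have type $B$, and $X\neq P$.
\end{enumerate}
Then $\HH$ is not affine cellular with respect to any anti-involution, and neither is any algebra Morita equivalent to it.
\end{theorem}

The theorem covers the Iwahori-Hecke algebras of the corresponding split $p$-adic groups. Combined with \cite{KX} it gives a complete answer for simply laced root systems: $\HH$ is affine cellular precisely when $R$ has type $A$ and $X=P$.

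\subsection{} The earlier results point in the opposite direction. The theorem of Koenig and Xi rests on Xi's description of the based ring in type $A$, \cite{Xi}. Guilhot and Miemietz proved affine cellularity in types $\widetilde{B}_2$ and $\widetilde{G}_2$ for generic weight functions, \cite{GM}. Guilhot showed that in every type, and for all parameters, the lowest two-sided cell of the extended affine Weyl group gives an affine cell ideal, \cite{Gu}. These constructions all start from Kazhdan-Lusztig cells. We make no assumption on the origin of the chain of ideals, and we allow its layers to be nilpotent.

We do not decide every case. In rank at least three, the cases covered neither by \cite{KX} nor by Theorem \ref{main} are $X=P$ in types $C_n$, $B_3$ and $F_4$, and $X=Q$ in type $B_n$.

\subsection{} Part (c) is the easy one. There the centre of $\HH$ is singular, as in Steinberg's converse to Pittie's theorem, \cite{St}, and even the first ideal of a cell chain cannot exist.

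When $X=P$ the centre is a polynomial ring, and the obstruction lies in codimension two. It comes from a Levi subsystem $A_2\subset D_4$, whose unramified parameters form a plane on which the normaliser acts by $\pm 1$. The resulting quadric cone is a known feature of type $D$: it appears in the work of Polishchuk and Van den Bergh on semiorthogonal decompositions, \cite{PV}. It is not in itself an obstruction, because the commutative rings in an affine cell datum may be singular. We attach a sign to each representation over the function field of the cone, by taking determinants of lattices and weighting them by the character values of an elliptic element of $W(D_4)$. The sign is well defined because induced characters vanish on elliptic elements, the basic fact of elliptic representation theory; see \cite{Re}. It equals $1$ on every cell module, and the cell modules generate the Grothendieck group. We then exhibit a representation of sign $-1$.

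\subsection{} Section 2 introduces the affine and graded Hecke algebras and gives the form of Lusztig's reduction theorem that we need. Section 3 concerns cell chains in general. We deal with singular centres in Section 4 and construct the sign in Section 5. Section 6 deduces the theorem.

\section{Affine and graded Hecke algebras}

\subsection{Notation} \label{notation} Let $R$ be a reduced root system with positive roots $R_+$, simple roots $\Pi$ and Weyl group $W$. We treat two situations together. In each we have a smooth affine $W$-variety with coordinate ring $S$, and rational functions $a_\alpha$, for $\alpha\in R$, such that $w(a_\alpha)=a_{w\alpha}$.
\begin{itemize}
\item In the {\it multiplicative} case $R$ belongs to a root datum $(X,R,Y,R^\vee)$ and the variety is $T=\Hom(X,\C^\times)$. Thus $S$ has a basis $\{\theta_\lambda\}_{\lambda\in X}$. We fix $W$-invariant parameters $q_\alpha\in\C^\times$ and set $a_\alpha=(\theta_\alpha-q_\alpha)/(\theta_\alpha-1)$.
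\item In the {\it additive} case the variety is a complex vector space $\ft$ with $R\subset\ft^*$ and $R^\vee\subset \ft$. The roots need not span. We fix $h\in\C$ and set $a_\alpha=(\alpha-h)/\alpha$.
\end{itemize}
In both cases we write $Z=S^W$.

\subsection{Hecke algebras} Let $A$ be the subalgebra of $\Frac(S)\rtimes W$ generated by $S$ and the elements
$$D_\alpha=a_\alpha(s_\alpha-1)\qquad(\alpha\in\Pi).$$
The following facts are standard, see \cite[\S\S 3--5]{Lu}.

In the multiplicative case $A$ is the affine Hecke algebra $\HH$ in the Bernstein presentation, with $T_{s_\alpha}=q_\alpha+D_\alpha$. A further parameter is available when some coroot lies in $2Y$. In the setting of \ref{main} this happens only for $X=Q$ in type $B$, so it will not concern us.

In the additive case $A$ is the graded Hecke algebra $\GH$. The elements $t_{s_\alpha}=1+D_\alpha$ generate a copy $\{t_w\}$ of $W$, and
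\begin{equation}\label{cross}
t_{s_\alpha}f-s_\alpha(f)\,t_{s_\alpha}=h\,\frac{f-s_\alpha(f)}{\alpha}\qquad(f\in S).
\end{equation}
We always regard an $\GH$-module as a $W$-module through the $t_w$.

In both cases $A$ is a free left and right $S$-module on the $T_w$, respectively the $t_w$. It is a finite module over the central subalgebra $Z$, and $A\otimes_Z\Frac(Z)=\Frac(S)\rtimes W$.

\subsection{Completions} \label{reduction} Let $R'\subseteq R$ be a root subsystem, with positive roots $R'_+=R'\cap R_+$, simple roots $\Pi'$ and Weyl group $W'$. Keeping the same ring $S$ and the same functions $a_\alpha$, we obtain an algebra $A'$ with central subalgebra $Z'=S^{W'}$.

Given a point $t$ of the variety, let $\hat Z$ and $\hat Z'$ be the completions of $Z$ and $Z'$ at the images of $t$. Set $\hat A=A\otimes_Z\hat Z$ and $\hat A'=A'\otimes_{Z'}\hat Z'$. The ring $\hat S=S\otimes_Z\hat Z$ is the product of the completions of $S$ at the points of $Wt$. Let $e\in\hat S$ be the idempotent corresponding to the subset $W't$.

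The next result is a version of Lusztig's first reduction theorem, \cite[Theorem 8.6]{Lu}. We include the argument because our hypotheses differ slightly from his. It remains valid after extending scalars from $\C$ to any field over which $t$ is defined.

\begin{proposition}
Suppose that the stabiliser of $t$ in $W$ is contained in $W'$, and that $a_\alpha$ is regular and non-zero at $t$ for every $\alpha\in R\setminus R'$. Then $e\hat Ae=\hat A'$, and $\hat A$ is a matrix algebra of size $|W:W'|$ over $\hat A'$, with $e$ a diagonal matrix unit.
\end{proposition}

\begin{proof}
Put $F=\Frac(S)\otimes_Z\hat Z$. By flatness $\hat A$ is the subalgebra of $F\rtimes W$ generated by $\hat S$ and the $D_\alpha$ with $\alpha\in\Pi$. Similarly $\hat A'$ is the subalgebra of $eF\rtimes W'$ generated by $e\hat S$ and the $D_\beta e$ with $\beta\in\Pi'$.

The set $\mathcal D=\{d\in W: dR'_+\subseteq R_+\}$ is a transversal for $W/W'$. By the hypothesis on the stabiliser, the idempotents $e_d=ded^{-1}$ with $d\in\mathcal D$ are orthogonal and sum to $1$. Take $d\in\mathcal D$ and $\alpha\in\Pi$, and write $s=s_\alpha$. There are two possibilities.

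(i) If $\alpha\notin dR'$, then $sd\in\mathcal D$ and $a_\alpha$ is a unit of $(e_d+e_{sd})\hat S$. As $D_\alpha e_d=a_\alpha(se_d-e_d)$, we have $se_d\in\hat A$.

(ii) If $\alpha=d\beta$ with $\beta\in R'$, then $\beta\in\Pi'$, because $dR'_+\subseteq R_+$ and $\alpha$ has height one. In this case $D_\alpha e_d=d(D_\beta e)d^{-1}$.

If $d\neq 1$, choose $\alpha\in\Pi$ with $d^{-1}\alpha$ negative. Then (i) applies to both $d$ and $sd$, and $sd$ is shorter than $d$. By induction $de$ and $ed^{-1}$ belong to $\hat A$ for all $d\in \mathcal D$. Every $\beta\in\Pi'$ occurs in (ii) for some $d$, since each wall of the fundamental chamber of $R'$ is a wall of some chamber of $R$ contained in it. Therefore
$$\bigoplus_{d_1,d_2\in\mathcal D}d_1\hat A'd_2^{-1}\subseteq\hat A.$$
The left hand side is a subalgebra containing $\hat S$, and the formulas in (i) and (ii) show that it contains every $D_\alpha e_d$. So the inclusion is an equality.
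\end{proof}

\section{Cell chains and Grothendieck groups}

\subsection{Cell chains} \label{chains} By a {\it cell chain} in a ring $A$ we mean a chain of two-sided ideals $0=J_0\subseteq J_1\subseteq\cdots\subseteq J_m=A$ together with isomorphisms of $A$-bimodules
$$J_j/J_{j-1}\cong\Delta_j\otimes_{B_j}\nabla_j .$$
Here $B_j$ is a commutative ring, $\Delta_j$ is an $(A,B_j)$-bimodule, $\nabla_j$ is a $(B_j,A)$-bimodule, and both are finitely generated and projective over $B_j$.

An affine cellular algebra over a ring ${\bf k}$ has, by definition, such a chain with extra properties, \cite[\S 2]{KX}. The $J_j$ are ${\bf k}$-module direct summands of $A$, the $B_j$ are finitely generated ${\bf k}$-algebras, the $\Delta_j$ and $\nabla_j$ are free over $B_j$, and there is an anti-involution of $A$ which exchanges them. We discard the anti-involution, as Du and Rui do in finite rank, \cite{DR}. Since the $J_j$ are direct summands, every base change of an affine cellular algebra has a cell chain.

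\subsection{} \label{central} The rank of a finitely generated projective module is locally constant. So after deleting zero layers and replacing each $B_j$ by a direct factor, we may and will assume that $\Delta_j$ and $\nabla_j$ have positive rank everywhere. Fix a layer $\Delta\otimes_B\nabla$. Then $\Delta$, $\nabla$ and $\Delta\otimes_B\nabla$ are faithful $B$-modules, and there are $\eta_r\in\nabla$ and $\lambda_r\in\Hom_B(\nabla,B)$ with $\sum_r\lambda_r(\eta_r)=1$.

\begin{lemma}
Let $Z$ be a central subring of $A$. There is a ring homomorphism $Z\to B$ through which $Z$ acts on both $\Delta$ and $\nabla$. If $Z$ is noetherian and $A$ is a finite $Z$-module, then $B$ is a finite $Z$-module.
\end{lemma}

\begin{proof}
For $z\in Z$ and $\delta\in\Delta$ we have $z\delta\otimes\eta_r=\delta\otimes\eta_rz$. Applying $1\otimes\lambda_r$ and summing gives $z\delta=\delta b$, where $b=\sum_r\lambda_r(\eta_rz)$. By symmetry $z$ also acts on $\nabla$ as an element of $B$. Faithfulness shows that the two elements agree and that $z\mapsto b$ is a homomorphism. For the last claim, the layer is a finite $Z$-module and $B$ embeds in its ring of $Z$-endomorphisms.
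\end{proof}

\subsection{} \label{permanence} Suppose that $A$ has a cell chain. Then so does every matrix ring over $A$. So does $eAe$ for every idempotent $e$: the ideals $eJ_je$ have layers $e\Delta_j\otimes_{B_j}\nabla_je$. The existence of a cell chain is therefore Morita invariant.

If $Z$ is a central subring and $\hat Z$ is a flat commutative $Z$-algebra, then $A\otimes_Z\hat Z$ has a cell chain too. Indeed, Lemma \ref{central} allows us to apply $-\otimes_Z\hat Z$ to all of $J_j$, $B_j$, $\Delta_j$ and $\nabla_j$.

\subsection{} \label{generation} Let $A$ be a finite module over a noetherian central subring $Z$, and let $Z\to K$ be a homomorphism to a field. Write $A_K=A\otimes_ZK$. Given a cell chain in $A$, the {\it cell modules} of $A_K$ are the modules $\Delta_j\otimes_{B_j}K'$, where $K'$ is a residue field of the finite dimensional algebra $B_j\otimes_ZK$. The following is the usual unitriangularity argument of \cite{GL} and \cite{KX}.

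\begin{proposition}
The classes of the cell modules generate the Grothendieck group of finite dimensional $A_K$-modules.
\end{proposition}

\begin{proof}
Let $L$ be a simple $A_K$-module and let $j=j(L)$ be minimal with $J_jL\neq 0$. Write $\Delta\otimes_B\nabla$ for $J_j/J_{j-1}$. Multiplication gives a surjection $\Delta\otimes_B(\nabla\otimes_AL)\to L$. Taking a composition series of the $(B\otimes_ZK)$-module $\nabla\otimes_AL$, we see that $L$ is a quotient of a cell module $M=\Delta\otimes_BK'$.

The ideal $J_{j-1}$ annihilates $\Delta\otimes_B\nabla$, and so it annihilates $\Delta$. A product in $J_j/J_{j-1}$ can be computed from either the left or the right action, which gives
$$\big((\delta\otimes\eta)\delta'\big)\otimes\eta_r=\delta\otimes\big(\eta(\delta'\otimes\eta_r)\big).$$
Applying $1\otimes\lambda_r$ and summing, we find that
$$(\delta\otimes\eta)\delta'=\delta\langle\eta,\delta'\rangle,\qquad\text{where}\quad\langle\eta,\delta'\rangle=\sum_r\lambda_r\big(\eta(\delta'\otimes\eta_r)\big)\in B.$$
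Since $\Delta$ is faithful, $\langle\eta,-\rangle$ is $B$-linear, and so it induces a $K'$-linear form on $M$.

If $m\in M$ and $J_jm\neq 0$, then $\langle\eta,m\rangle\neq0$ for some $\eta$. The image of $\Delta$ spans $M$ over $K$, so $A_Km\supseteq M\langle\eta,m\rangle=M$. Thus $J_j$ annihilates every proper submodule of $M$. It follows that $[M]-[L]$ is a sum of classes of simple modules $L'$ with $j(L')>j$, and we conclude by descending induction on $j(L)$.
\end{proof}

\section{The centre}

\subsection{} \label{regular} In this section $R$ is irreducible, $Q\subseteq X\subseteq P$, and the parameters $q_\alpha\in\C^\times$ are arbitrary.

\begin{proposition}
If $\HH$ has a cell chain, then $T/W$ is smooth.
\end{proposition}

\begin{proof}
Let $J=\Delta\otimes_B\nabla$ be the first non-zero ideal in the chain, and let $K=\Frac(Z)$. The algebra $\HH_K=\Frac(S)\rtimes W$ is central simple over $K$, so $J\otimes_ZK=\HH_K$. Now $J$ is torsion-free over $Z$, and $B$ acts faithfully on it by bimodule endomorphisms. Hence $B$ embeds in $K$ as a $Z$-algebra. It is finite over the normal domain $Z$ by Lemma \ref{central}, so $B=Z$.

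Thus $\Delta$ is a non-zero $S$-module which is finitely generated and projective over $Z$. As $Z$ is Cohen-Macaulay, $\Delta$ is a maximal Cohen-Macaulay module over the regular ring $S$, and so it is projective over $S$. Then $S$ is a direct summand of a finite direct sum of copies of $\Delta$, so $S$ is faithfully flat over $Z$. Regularity descends along faithfully flat maps, \cite[Theorem 23.7]{Ma}.
\end{proof}

\subsection{} \label{singular} The lattices for which $T/W$ is smooth are well known, compare \cite{St}. We recall the short argument.

\begin{corollary}
If $X\neq P$ and $R$ does not have type $B$, then $\HH$ has no cell chain.
\end{corollary}

\begin{proof}
Let $\Omega$ be the stabiliser in $Y\rtimes W$ of the fundamental alcove in $Y\otimes\R$. It is non-trivial because $X\neq P$. Let $t$ be the image of the barycentre of the alcove in $(Y\otimes\R)/Y\subset T$. The stabiliser of $t$ in $W$ consists of the linear parts of the elements of $\Omega$.

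If $T/W$ is smooth, this stabiliser is generated by reflections, by the theorem of Shephard and Todd. So some element of $\Omega$ exchanges two vertices of the alcove and fixes the others. Since $\Omega$ acts freely on the $|P/Q|$ special vertices, we must have $|P/Q|=2$. Outside type $B$ this leaves $E_7$ and $C_n$ with $n\geq3$. In these types the non-trivial symmetry of the extended Dynkin diagram moves at least four vertices, a contradiction.
\end{proof}

\section{Type $D_4$}

\subsection{} \label{D4} Throughout this section $R$ has type $D_4$ and $\GH$ is the graded Hecke algebra, for any $\ft$ and any $h\in\C$. Let $\ft_0\subseteq\ft$ be the span of the coroots. The longest element $w_0$ is central in $W$ and acts on $\ft_0$ by $-1$.

Fix adjacent simple roots $\alpha_1,\alpha_2$. They span a subsystem $R_I$ of type $A_2$, whose Weyl group $W_I$ has longest element $w_I$. Set
$$c=w_0s_{\alpha_1}s_{\alpha_2}.$$
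This element has no non-zero fixed vector in $\ft_0$, so it lies in no proper parabolic subgroup of $W$. The centraliser of $s_{\alpha_1}s_{\alpha_2}$ in $W$ has order $6$, and $W_I$ contains two of its conjugates. So the permutation character $\psi$ of $W$ on $W/W_I$ satisfies
\begin{equation}\label{psi}
\psi(c)=0\qquad\text{and}\qquad\psi(w_0c)=2.
\end{equation}

Given $\chi\in\Irr W$ and a $\C W$-module $M$, we write $M_\chi$ for the multiplicity space of $\chi$ in $M$. The values $\chi(c)$ are integers. If $M$ is a finite dimensional representation over a field containing $\C$, then $\tr(c,M)=\sum_\chi\chi(c)\dim M_\chi$.

\subsection{} \label{trace} Let $\kappa$ be a field containing $\C$. We call $\nu\in\ft\otimes\kappa$ {\it non-constant} if $\alpha(\nu)\notin\C$ for some $\alpha\in R$.

\begin{lemma}
Let $N$ be a finite dimensional $(\GH\otimes\kappa)$-module on which $Z$ acts by evaluation at a non-constant point $\nu$. Then $\tr(c,N)=0$.
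\end{lemma}

\begin{proof}
The stabiliser $W'$ of the image of $\nu$ in $\ft\otimes(\kappa/\C)$ is a parabolic subgroup. Its root system is $R'=\{\alpha\in R:\alpha(\nu)\in\C\}$, so $W'\neq W$. Replacing $\nu$ by a conjugate, we may assume that $\Pi'\subset\Pi$. Then $\GH'$ is a subalgebra of $\GH$.

Proposition \ref{reduction} applies over $\kappa$ with $t=\nu$. It shows that $N$ is generated by the $\GH'$-submodule $eN$ and that $\dim N=|W:W'|\dim eN$. Therefore $N\cong\GH\otimes_{\GH'}eN$. In particular $N$ is induced from $W'$ as a $W$-module, and no conjugate of $c$ lies in $W'$.
\end{proof}

\subsection{Lattices} \label{lattices} Choose a basis $\xi_1,\xi_2$ of the plane in $\ft_0$ on which $\alpha_1$ and $\alpha_2$ vanish. Let $U$ be either $\C[x,y]$ or $\C[[x,y]]$, and put
$$\nu_0=h(\alpha_1^\vee+\alpha_2^\vee),\qquad \nu=\nu_0+x\xi_1+y\xi_2\in\ft\otimes U.$$
Note that $\alpha_1(\nu)=\alpha_2(\nu)=h$. If $\mathfrak p$ is a prime of $U$ of height at most one, then $x$ and $y$ are not both congruent to complex numbers modulo $\mathfrak p$. Hence $\nu$ is non-constant over the residue field of $\mathfrak p$.

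Let $N$ be a finite dimensional $(\GH\otimes\Frac(U))$-module on which $Z$ acts by evaluation at $\nu$. A {\it lattice} in $N$ is a finitely generated $U$-submodule which spans $N$ and is stable under $\GH$. Lattices exist because $\GH$ is finite over $Z$.

Fix a basis of each $N_\chi$. For a lattice $M$, let $d_\chi(M)$ be the greatest common divisor of the determinants, in this basis, of all tuples of $\dim N_\chi$ elements of $M_\chi$. As $U$ is factorial, this is an element of $\Frac(U)^\times$ defined up to a unit of $U$. Set
$$d(M)=\prod_{\chi\in\Irr W}d_\chi(M)^{\chi(c)}.$$

\begin{lemma}
Up to a unit of $U$, the element $d(M)$ does not depend on the lattice $M$.
\end{lemma}

\begin{proof}
The intersection of two lattices is a lattice, so it is enough to compare lattices $M'\subseteq M$. Let $\mathfrak p$ be a prime of height one and put $C=(M/M')_{\mathfrak p}$. The valuation of $d_\chi(M')/d_\chi(M)$ at $\mathfrak p$ is the length of $C_\chi$. So the valuation of $d(M')/d(M)$ is
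$$\sum_{i\geq 0}\tr(c,\mathfrak p^iC/\mathfrak p^{i+1}C),$$
and each term vanishes by Lemma \ref{trace}.
\end{proof}

\subsection{The sign} \label{sign} From now on $U=\C[[x,y]]$ and $E=\Frac(U)$. Let $f\mapsto\bar f$ be the involution which changes the signs of $x$ and $y$. Its ring of invariants is $O=\C[[x^2,xy,y^2]]$, and its fixed field is $K=\Frac(O)$.

The element $u=w_0w_I$ fixes $\nu_0$ and negates $\xi_1$ and $\xi_2$, so
\begin{equation}\label{flip}
u\nu=\bar\nu.
\end{equation}
Evaluation at $\nu$ therefore maps $Z$ into $O$. This gives an algebra $\GH_K=\GH\otimes_ZK$.

Let $N$ be a finite dimensional $\GH_K$-module. Choose a $K$-basis of each $N_\chi$, and a lattice $M$ in $N\otimes_KE$. The involution acts on $N\otimes_KE$ through the second factor. It carries $M$ to a lattice $\overline M$ with $d(\overline M)=\overline{d(M)}$. By Lemma \ref{lattices} the ratio $\overline{d(M)}/d(M)$ is a unit of $U$. We define
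$$\varepsilon(N)=\text{the constant term of }\ \overline{d(M)}/d(M).$$
This is unchanged if $d(M)$ is multiplied by a unit of $U$ or by an element of $K^\times$, so it is independent of all choices.

Suppose $0\to N'\to N\to N''\to0$ is exact. Choose the bases compatibly, and let $M'$ and $M''$ be the intersection of $M$ with $N'\otimes_KE$ and its image in $N''\otimes_KE$. Localising at primes of height one shows that $d(M)=d(M')d(M'')$ up to a unit. Hence $\varepsilon$ is a homomorphism from the Grothendieck group of $\GH_K$ to $\C^\times$.

\subsection{} \label{plus} Let $\hat\GH$ be the completion of $\GH$ at $\nu_0$, as in \ref{reduction}. The map $Z\to O$ extends to $\hat Z$, and $\hat\GH\otimes_{\hat Z}K=\GH_K$.

\begin{proposition}
If $\hat\GH$ has a cell chain, then $\varepsilon(N)=1$ for every finite dimensional $\GH_K$-module $N$.
\end{proposition}

\begin{proof}
By Proposition \ref{generation} we may assume that $N=\Delta\otimes_BK'$ is a cell module. Let $O'$ be the image of $B\otimes_{\hat Z}O$ in $K'$. It is a domain which is finite over the complete local ring $O$, so it is local, and it spans $K'$ over $K$. The $\GH$-submodule $\Lambda=\Delta\otimes_BO'$ of $N$ is projective over $O'$. Each $\Lambda_\chi$ is a direct summand of $\Lambda$, so it is free over $O'$, say of rank $m_\chi$.

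Fix a $K$-basis of $K'$. Together with an $O'$-basis of $\Lambda_\chi$ it gives a $K$-basis of $N_\chi$. Let $M=U\Lambda\subset N\otimes_KE$. In these bases $M_\chi$ is the direct sum of $m_\chi$ copies of $UO'\subset K'\otimes_KE$. Thus $d_\chi(M)=d_0^{m_\chi}$ for an element $d_0\in E^\times$ which is independent of $\chi$. By Lemma \ref{trace},
$$[K':K]\sum_\chi m_\chi\chi(c)=\tr(c,N\otimes_KE)=0.$$
So $d(M)=1$.
\end{proof}

\subsection{} \label{minus} We now descend an induced module from the plane to the cone.

\begin{proposition}
There is a finite dimensional $\GH_K$-module $N$ with $\varepsilon(N)=-1$.
\end{proposition}

\begin{proof}
Let $\GH_I\subset\GH$ be the subalgebra generated by $S$ and $W_I$. Since $\alpha_1(\nu)=\alpha_2(\nu)=h$, the relation \eqref{cross} shows that $\C[x,y]$ is an $\GH_I$-module on which $W_I$ acts trivially and $S$ acts by evaluation at $\nu$. Set
$$M=\GH\otimes_{\GH_I}\C[x,y],\qquad m_0=1\otimes 1,\qquad V=M\otimes_{\C[x,y]}\C(x,y).$$
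Then $M=M_0\otimes\C[x,y]$, where the $W$-module $M_0=\C Wm_0$ has character $\psi$.

Filtering by length shows that the weights of $S$ on $V$ are the $w\nu$, with $w$ running through the shortest representatives of $W/W_I$. The stabiliser of $x\xi_1+y\xi_2$ is $W_I$. So these weights have distinct linear parts in $(x,y)$, and each weight space is a line.

We first construct a vector of weight $\bar\nu$. If $m\in V$ has weight $\mu$, and $\alpha\in\Pi$ has $\alpha(\mu)\neq0$, then \eqref{cross} shows that
$$\big(t_{s_\alpha}-h/\alpha(\mu)\big)m$$
is zero or has weight $s_\alpha\mu$. Apply these operators to $m_0$ along a reduced expression for $u$. The denominators which occur are the $\beta(\nu)$ with $\beta\in R_+\setminus R_I$, and each of these has degree one in $(x,y)$. We obtain a vector $m_1$ such that
\begin{equation}\label{limit}
m_1\longrightarrow t_um_0=t_{w_0}m_0
\end{equation}
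as $(x,y)$ tends to infinity along a general line. In particular $m_1\neq0$, and by \eqref{flip} it has weight $\bar\nu$.

The vector $m_1$ is fixed by $W_I$. If $h=0$ this holds because $m_1=t_{w_0}m_0$. If $h\neq0$ and $\alpha\in\{\alpha_1,\alpha_2\}$, then $\alpha(\bar\nu)=h$, so $(t_{s_\alpha}-1)m_1$ is zero or has weight $s_\alpha\bar\nu$. But $s_\alpha\bar\nu$ differs from $\bar\nu$ and has the same linear part, so it is not a weight of $V$.

It follows that there is an $\GH$-linear map $\iota:V\to V$, semilinear for $f\mapsto \bar f$, with $\iota(m_0)=m_1$. Its restriction to $M_0$ is given by an element
$$\Phi\in\End_W(M_0)\otimes\C(x,y).$$
By \eqref{limit}, $\Phi$ tends to $t_{w_0}$ at infinity along a general line. So $\Phi$ is invertible. The linear map $\iota^2$ preserves the weight line through $m_0$, which generates $V$, so $\iota^2$ is a scalar. The $W$-invariants in $V$ form a line, spanned by $\sum_wt_wm_0$. We rescale $\iota$ so that it fixes this vector. Then $\iota^2=1$. The scaling factor tends to $1$, so $\Phi$ still tends to $t_{w_0}$.

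Let $\Phi_\chi$ be the endomorphism of $V_\chi$ induced by $\Phi$, and put
$$D=\prod_\chi(\det\Phi_\chi)^{\chi(c)}\in\C(x,y)^\times.$$
Both $M$ and $\iota(M)$ are lattices in $V$, and $d(\iota(M))=D\,d(M)$. By Lemma \ref{lattices} for $\C[x,y]$, the function $D$ is constant. We compute it at infinity. The element $t_{w_0}$ acts on $(M_0)_\chi$ by the sign $\chi(w_0)/\chi(1)$. So $D=(-1)^p$, where by \eqref{psi}
$$p=\sum_{\chi(w_0)=-\chi(1)}\chi(c)\dim(M_0)_\chi=\frac{\psi(c)-\psi(w_0c)}{2}=-1.$$
Thus $D=-1$.

Finally, extend $\iota$ to a semilinear involution of $M_0\otimes E$, and let $N$ be its space of fixed points. This is an $\GH_K$-module. By Galois descent $N\otimes_KE=M_0\otimes E$, and $\iota$ is the involution used in \ref{sign}. Computing with the lattice $M_0\otimes U$ gives $\varepsilon(N)=D=-1$.
\end{proof}

\subsection{} \label{local} Propositions \ref{plus} and \ref{minus} together give the local obstruction.

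\begin{theorem}
The completion at $\nu_0$ of a graded Hecke algebra of type $D_4$ has no cell chain.
\end{theorem}

\section{Types $B$, $D$ and $E$}

\subsection{} \label{tau} We return to the setting of \ref{main}. Write $T_c\subset T$ for the maximal compact subgroup.

\begin{lemma}
In cases {\rm (a)} and {\rm (b)} of Theorem \ref{main} there is a point $\tau\in T_c$ such that $R'=\{\alpha\in R:\theta_\alpha(\tau)=1\}$ has type $D_4$, and the stabiliser of $\tau$ in $W$ is the Weyl group $W'$ of $R'$.
\end{lemma}

\begin{proof}
In case (a) let $R'$ be a parabolic subsystem of type $D_4$. Choose a small vector $\xi\in Y\otimes\R$ which is annihilated by the roots in $R'$ and by no others. Let $\tau$ be its image in $T_c=(Y\otimes\R)/Y$. As $\xi$ is small, $\tau$ and $\xi$ have the same stabiliser, and $\theta_\alpha(\tau)=1$ exactly when $\alpha(\xi)=0$.

In case (b) use the standard coordinates, in which the roots are $\pm\epsilon_i\pm\epsilon_j$ and $\pm\epsilon_i$. Then $Y$ is the lattice of integer vectors with even sum. Let $\tau$ be the image of
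$$(\tfrac12,\tfrac12,\tfrac12,\tfrac12,r_5,\ldots,r_n),$$
where $1,r_5,\ldots,r_n$ are linearly independent over $\mathbb Q$. The roots which are integral on this vector are the $\pm\epsilon_i\pm\epsilon_j$ with $i<j\leq4$. The stabiliser of $\tau$ consists of the signed permutations of the first four coordinates with an even number of sign changes.
\end{proof}

\subsection{} \label{global} The passage to the graded Hecke algebra in the next proof is a case of Lusztig's second reduction theorem, \cite[Theorem 9.3]{Lu}.

\begin{proposition}
In cases {\rm (a)} and {\rm (b)} of Theorem \ref{main}, the complex algebra $\HH$ with positive real parameters has no cell chain.
\end{proposition}

\begin{proof}
Take $\tau$ and $R'$ from Lemma \ref{tau}. All roots of $R'$ have the same parameter, which we write as $\exp(h)$ with $h\in\R$. Let $\GH$ be the graded Hecke algebra of $R'$ on $\ft=Y\otimes\C$ with parameter $h$. Define $\nu_0\in Y\otimes\R$ as in \ref{lattices}, and set $t=\tau\exp(\nu_0)$.

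By uniqueness of the polar decomposition, the stabiliser of $t$ is contained in $W'$. If $\alpha\notin R'$ then $\theta_\alpha(t)$ is not a positive real number, so $a_\alpha$ is regular and non-zero at $t$. Proposition \ref{reduction} therefore gives $e\hat\HH e=\hat\HH'$.

The map $\mu\mapsto\tau\exp(\mu)$ from $\ft$ to $T$ is a $W'$-equivariant local isomorphism, and it carries $W'\nu_0$ bijectively onto $W't$. So it identifies the completed coordinate rings along these two orbits. For $\beta\in R'$ it identifies $\theta_\beta$ with $\exp(\beta)$. The ratio of the multiplicative function $a_\beta$ to the additive one is then
$$\frac{\exp(\beta)-\exp(h)}{\beta-h}\cdot\frac{\beta}{\exp(\beta)-1}.$$
This is a unit, because $\beta$ takes real values on $W'\nu_0$. The generators $D_\beta$ of the two completed algebras thus agree up to units, and $\hat\HH'\cong\hat\GH$.

If $\HH$ had a cell chain then, by \ref{permanence}, so would $e\hat\HH e\cong\hat\GH$. This contradicts Theorem \ref{local}.
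\end{proof}

\subsection{Proof of Theorem \ref{main}} Over $\C$, Corollary \ref{singular} and Proposition \ref{global} show that $\HH$ has no cell chain. By \ref{permanence}, neither has any Morita equivalent algebra, and so none of these is affine cellular. An affine cellular $\Z[v^{\pm1}]$-algebra which is Morita equivalent to $\HH$ over $\Z[v^{\pm1}]$ would specialise, at $v=1$, to a complex algebra with a cell chain which is Morita equivalent to $\C[X\rtimes W]$. We have just excluded this. \hfill$\square$

\subsection{} It remains to derive the classification for simply laced root systems.

\begin{corollary}
Let $R$ be irreducible and simply laced, and take $\HH$ over $\Z[v^{\pm1}]$ with parameter $v^2$. Then $\HH$ is affine cellular if and only if $R$ has type $A$ and $X=P$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{main}. For the converse, let $\widetilde\HH$ be the Hecke algebra of $\Z^n\rtimes S_n$. By \cite[\S 5]{KX} it is affine cellular for the anti-involution $T_w\mapsto T_{w^{-1}}$, and each layer is spanned by the Kazhdan-Lusztig basis elements of a two-sided cell.

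The algebra $\HH$ of type $A_{n-1}$ with $X=P$ is $\widetilde\HH/(z-1)$, where $z$ is the central element of length zero given by translation by $(1,\ldots,1)$. The group generated by $z$ permutes the basis elements of each two-sided cell freely. So $\HH$ inherits a decomposition by cells which is stable under the anti-involution, and a chain of ideals whose layers are the reductions modulo $z-1$ of the layers of $\widetilde\HH$.

By Lemma \ref{central}, $z$ acts on the $j$th layer through a unit $b_j\in B_j$. The anti-involution inverts $z$, so the corresponding involution of $B_j$ inverts $b_j$ and preserves the ideal $(b_j-1)$. Base change from $B_j$ to $B_j/(b_j-1)$ now gives an affine cell datum for $\HH$.
\end{proof}

\end{document}
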